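\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\var}{var}
\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}

\title{Single site factors beyond the Bowen property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piraino proved that the class of Bowen potentials is closed under factor maps which mix in fibers. We determine how far this extends when the distortion of Birkhoff sums is unbounded. The potentials with $\var_{n+k}S_n\varphi\le c\log\frac{n+k+1}{k+1}+O(1)$ form a class which is the Bowen class for $c=0$. We show that it is closed if and only if $c<1$. For $c=1$ factors still have a continuous potential but can leave the class, and for $c>1$ continuity can be lost. More generally, for an arbitrary monotone rate we give a necessary and sufficient condition for closure, and another for continuity.
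\end{abstract}

\section{Introduction}

Observing a Markov chain through a function of its state usually destroys the Markov property. The same operation can be applied to a Gibbs measure, and much work has gone into finding classes of measures which survive it (\cite{CU1}, \cite{CU2}, \cite{JOP}, \cite{Kempton}, \cite{Piraino}, \cite{PK}, \cite{Verbitskiy}, \cite{Yoo}). In this article we enlarge the known classes and find the point at which they stop being preserved.

Throughout, $X=\Sigma_A^+$ is a topologically mixing shift of finite type over a finite alphabet $\Sigma$. A map $\pi:\Sigma\to\overline{\Sigma}$ is applied coordinatewise, and $Y=\pi(X)$. We use the following condition of Yoo \cite{Yoo}.

\begin{definition}\label{def:mixing}
The map $\pi$ is \emph{fiber-wise sub-positive mixing} if there is $N\ge1$ with the following property. Whenever admissible words $x_0\cdots x_N$ and $x'_0\cdots x'_N$ have the same image, some admissible word with that image begins with $x_0$ and ends with $x'_N$.
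\end{definition}

This always holds when $X$ is a full shift. It implies that $Y$ is of finite type, since admissible words of $Y$ can then be glued along an overlap of length $N+1$.

For a continuous potential $\varphi$ write $S_n\varphi=\sum_{i<n}\varphi\circ\sigma^i$, and let $\var_n\varphi$ be the largest oscillation of $\varphi$ on a cylinder of length $n$. The Ruelle operator is $L_\varphi f(x)=\sum_{\sigma z=x}e^{\varphi(z)}f(z)$. A probability measure $\nu$ is \emph{conformal} for $\varphi$ if $L_\varphi^*\nu=\lambda\nu$ for some $\lambda>0$. If $\varphi=\log g$ and $L_\varphi1=1$, the conformal measures are the $g$-measures. The potential is \emph{Bowen} if $\sup_n\var_nS_n\varphi<\infty$. It then has a unique equilibrium state, which is its Gibbs measure \cite{Walters}.

Two earlier results are closest to ours. Piraino \cite{Piraino} proved that fiber-wise sub-positive mixing maps preserve the Bowen class, as well as the smaller Walters and H\"older classes. Johansson, \"Oberg and Pollicott \cite{JOP}, improving on Verbitskiy \cite{Verbitskiy}, proved that on a full shift the factor of a $g$-measure is a $g$-measure under Berbee's condition \cite{Berbee}
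\[
\sum_n\exp(-\var_1\log g-\dots-\var_n\log g)=\infty .
\]
They also gave a counterexample with $\var_n\log g=O(1/n)$, so the condition is optimal up to a constant factor. Their theorem does not return the factor to the class it came from. The following classes accommodate both hypotheses.

\begin{definition}
A \emph{rate} is a nonincreasing sequence $r=(r_n)_{n\ge1}$ tending to $0$. Put $R_0=0$ and
\[
R_n=r_1+\dots+r_n,\qquad u_n=e^{-R_n},\qquad D_n=\frac{u_0+\dots+u_n}{(n+1)u_n}\ge1 .
\]
The class $\B(r)$ consists of the continuous $\varphi$ for which there is $K$ with
\[
\var_{n+k}S_n\varphi\le R_{n+k}-R_k+K\qquad(n\ge1,\ k\ge0).
\]
We write $\B_c$ when $r_n=c/n$. A class is \emph{closed} if every fiber-wise sub-positive mixing map sends conformal measures for potentials in the class to conformal measures for potentials in the class.
\end{definition}

\begin{remark}
The Bowen class is $\B_0$. Since $\var_{n+k}S_n\varphi\le\sum_{j=k+1}^{k+n}\var_j\varphi$, the class $\B(r)$ contains every $\varphi$ with $\var_n\varphi\le r_n$ for large $n$, and the sum of any such $\varphi$ with any Bowen potential.
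\end{remark}

Our main results are the next two theorems.

\begin{theorem}\label{thm:main}
Let $\pi$ be fiber-wise sub-positive mixing, let $\varphi\in\B(r)$, and let $\nu$ be conformal for $\varphi$. Suppose that $\sum_nu_n=\infty$. Then $\pi_*\nu$ is conformal for a continuous potential $\psi$, and $\pi_*$ sends every equilibrium state of $\varphi$ to an equilibrium state of $\psi$. There is a constant $K'$ such that
\begin{equation}\label{eq:main}
\var_{n+k}S_n\psi\le R_{n+k}-R_k+2\log D_k+K'\qquad(n\ge1,\ k\ge0).
\end{equation}
If $\nu$ is a $g$-measure and $\varphi=\log g$, then $e^\psi$ is the $g$-function of $\pi_*\nu$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $r$ be a rate. In each of the following cases there are a single site map $\pi$ between full shifts, a positive continuous $g$-function $g$ and a $g$-measure $\mu$ with the stated properties.
\begin{enumerate}
\item If $\sum_nu_n<\infty$, then $\var_n\log g\le r_n$ for $n\ge2$, but $\pi_*\mu$ is not conformal for any continuous potential.
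\item If $\sup_kD_k=\infty$, then $\log g\in\B(r)$, but $\pi_*\mu$ is not conformal for any potential in $\B(r)$.
\end{enumerate}
\end{theorem}

If $D_k$ is bounded then $\inf_k(k+1)u_k>0$, so $\sum u_k=\infty$. The two theorems therefore give a complete answer.

\begin{corollary}
The class $\B(r)$ is closed if and only if $\sup_kD_k<\infty$. All the factors in question have a continuous potential if and only if $\sum_nu_n=\infty$. In particular $\B_c$ is closed exactly when $c<1$, and continuity is preserved exactly when $c\le1$.
\end{corollary}

The case $r=0$ is the Bowen case of Piraino's theorem, for both Gibbs measures and $g$-measures. The first part of Theorem \ref{thm:sharp} shows that Berbee's condition is optimal for every rate, with no loss of a constant.

\begin{example}
On $\{-1,1\}^{\mathbb N}$ consider the inverse square Ising potential $\varphi(x)=\beta\sum_{n\ge1}x_0x_n/n^2$ with $\beta>0$. It is not Bowen. It lies in $\B_{2\beta}$, because $\var_n\varphi=2\beta/n+O(n^{-2})$. For $\beta<1/2$ we may add any Bowen potential and pass to any fiber-wise sub-positive mixing factor, and the resulting potential is still in $\B_{2\beta}$.
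\end{example}

\section{Beyond the classical uniqueness regimes}

In this section we prove Theorem \ref{thm:main}. Let $K$ be the constant of $\varphi\in\B(r)$. Subtracting a constant from $\varphi$, we arrange that $L_\varphi^*\nu=\nu$. Since $X$ is mixing, $\nu$ charges every cylinder. As in \cite{Piraino}, the potential $\psi$ will be the limit of
\[
\psi_m(y)=\log\frac{\pi_*\nu[y_0\cdots y_m]}{\pi_*\nu[y_1\cdots y_m]} .
\]
The cone contraction used there depends on the Bowen constant. We instead splice two measures on a fiber at a random place and estimate a second moment. The use of measures on fibers follows \cite{Verbitskiy} and \cite{JOP}. Applying an estimate in both directions to cancel unknown normalizations goes back to Berbee \cite{Berbee}, and the second moment computation resembles those for random coverings of the line \cite{Shepp}.

Put $M=|\Sigma|e^{\norm{\varphi}_\infty}$. For a nonzero finite measure $\eta$ write $|\eta|$ for its mass and $\hat\eta=\eta/|\eta|$. For $b\in\overline\Sigma$ define an operator on $C(X)$ by
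\[
\LL_bf(z)=\sum_{\pi(j)=b,\ jz\in X}e^{\varphi(jz)}f(jz).
\]

\begin{definition}
A \emph{chain} over a word $y_0\cdots y_T$ is a sequence of finite positive measures $\nu_0,\dots,\nu_{T+1}$ on $X$ with $\nu_0\ne0$ and $\nu_t=\LL_{y_t}^*\nu_{t+1}$ for $0\le t\le T$. A chain over a point $y\in Y$ is an infinite sequence satisfying these conditions for all $t$.
\end{definition}

In a chain each $\nu_t$ is nonzero and is carried by $\pi^{-1}[y_t\cdots y_T]$, and $\sigma_*\nu_t\le M\nu_{t+1}$. If $w$ is an admissible word with image $y_0\cdots y_{t-1}$ and $wF\subset X$, then
\begin{equation}\label{eq:chain}
\nu_0(wF)=\int_Fe^{S_t\varphi(wz)}\,d\nu_t(z).
\end{equation}

The \emph{energy} of a finitely supported probability vector $p=(p_a)_{a\ge0}$ is
\begin{equation}\label{eq:energy}
\E(p)=\sum_{a,b}p_ap_b\exp\big(\var_{\max(a,b)}S_{\min(a,b)}\varphi\big)\le2e^K\sum_{a\le b}p_ap_b\frac{u_{b-a}}{u_b}.
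\end{equation}
Conditioning $p$ on a set of mass at least $1/2$ multiplies its energy by at most $4$.

\begin{lemma}\label{lem:moment}
Let $(\nu_t)$ and $(\nu'_t)$ be chains over $y_0\cdots y_T$, and put $\rho_t=|\nu'_t|/|\nu_t|$. If $p$ is supported in $[n,T-N]$ and $E$ is a union of cylinders of length $n$, then
\begin{equation}\label{eq:moment}
\hat\nu_0(E)^2\le M^{2N}\,\E(p)\,\Big(\max_{p_a>0}\frac{\rho_0}{\rho_a}\Big)\,\hat\nu'_0(E).
\end{equation}
Moreover $|\nu_a|\le M^{a+2N}|\nu_0|$ for $a\le T-N$.
\end{lemma}

\begin{proof}
Fix $a\le T-N$. Draw $x_0x_1\cdots$ from $\hat\nu_0$ and, independently, $x'_ax'_{a+1}\cdots$ from $\hat\nu'_a$. Both sequences have image $y_a\cdots y_{a+N}$ on the coordinates $[a,a+N]$. By Definition \ref{def:mixing} we can join $x_a$ to $x'_{a+N}$ by a word with this image; fix one such word for each pair of end symbols. Let $Q_a$ be the law of the resulting point, which agrees with $x$ up to coordinate $a$ and with $x'$ from coordinate $a+N$ on. Then $Q_a$ agrees with $\hat\nu_0$ on cylinders of length $a+1$.

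If $w$ has image $y_0\cdots y_{a+N-1}$ and $wF\subset X$, then
\[
Q_a(wF)\le\hat\nu_0[w_0\cdots w_a]\,\hat\nu'_a(\sigma^{-N}F)\le\hat\nu_0[w_0\cdots w_a]\,M^N\frac{\nu'_{a+N}(F)}{|\nu'_a|}.
\]
Compare this with \eqref{eq:chain} for $\nu'_0$, using $e^{S_{a+N}\varphi}\ge M^{-N}e^{S_a\varphi}$. We find that $Q_a$ has a density $F_a$ with respect to $\hat\nu'_0$, and that
\begin{equation}\label{eq:density}
F_a\le M^{2N}\frac{|\nu'_0|}{|\nu'_a|}\,G_a,\qquad\text{where } G_a(x)=\hat\nu_0[x_0\cdots x_a]\,e^{-S_a\varphi(x)} .
\end{equation}
Taking $\nu'=\nu$, integrating, and using $G_a\le M^a$ gives the last assertion of the lemma.

By \eqref{eq:chain}, $\int_{[w]}e^{-S_a\varphi}d\nu_0\le|\nu_a|$ for every word $w$ of length $a+1$. Hence $\int G_a\,d\hat\nu_0\le|\nu_a|/|\nu_0|$. Let $a\le b\le T-N$. The measures $Q_b$ and $\hat\nu_0$ agree on cylinders of length $b+1$, and on each such cylinder $G_a$ varies by a factor of at most $\exp(\var_bS_a\varphi)$. Therefore
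\[
\int F_aF_b\,d\hat\nu'_0=\int F_a\,dQ_b\le M^{2N}\frac{\rho_0}{\rho_a}\exp(\var_bS_a\varphi).
\]
Finally $\hat\nu_0(E)=\int_E\sum_ap_aF_a\,d\hat\nu'_0$, so \eqref{eq:moment} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:fiber}
Any two chains over the same point $y\in Y$ have the same normalized initial measure.
\end{lemma}

\begin{proof}
Suppose not, and scale the chains so that $|\nu_0|=|\nu'_0|$. Each $\LL_b^*$ preserves positivity and mutual singularity, so it respects Jordan decompositions. Thus $(\nu_t-\nu'_t)^+$ and $(\nu_t-\nu'_t)^-$ are chains over $y$, and we may assume that $\nu_0\perp\nu'_0$.

Given $\e>0$, choose $n$ and a union $E$ of cylinders of length $n$ with $\hat\nu_0(E)>1-\e$ and $\hat\nu'_0(E)<\e$. Let $p_a$ be proportional to $u_a$ on $[n,T]$. By \eqref{eq:energy} and the divergence of $\sum u_a$,
\[
\E(p)\le2e^K\frac{u_0+\dots+u_T}{u_n+\dots+u_T}\le3e^K
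\]
when $T$ is large. One of the sets $\{a:\rho_a\ge\rho_0\}$ and $\{a:\rho_a\le\rho_0\}$ has $p$-mass at least $1/2$. After exchanging the chains and complementing $E$ if necessary, it is the first. Condition $p$ on this set and apply \eqref{eq:moment} over the word $y_0\cdots y_{T+N}$. This gives $(1-\e)^2\le12e^KM^{2N}\e$, which is false for small $\e$.
\end{proof}

\begin{proposition}\label{prop:psi}
The functions $\psi_m$ converge uniformly to a continuous function $\psi$. There is a chain over each $y\in Y$, and every such chain satisfies
\begin{equation}\label{eq:sums}
S_n\psi(y)=\log(|\nu_0|/|\nu_n|).
\end{equation}
The measure $\pi_*\nu$ is conformal for $\psi$, and $\pi_*$ sends equilibrium states of $\varphi$ to equilibrium states of $\psi$.
\end{proposition}

\begin{proof}
Let $y^i\to y$ and $m_i\to\infty$. The restrictions of $\nu$ to the sets $\pi^{-1}[y^i_t\cdots y^i_{m_i}]$, followed by $\nu$ itself, form a chain over $y^i_0\cdots y^i_{m_i}$. Scale it to have initial mass $1$. By Lemma \ref{lem:moment}, the mass of its $t$-th term is bounded as $i\to\infty$. So every subsequence has a further subsequence along which these chains converge weakly, term by term, to a chain $(\nu_t)$ over $y$. Along that subsequence
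\[
\psi_{m_i}(y^i)\to\log\frac{|\nu_0|}{|\nu_1|}=\log\int\LL_{y_0}1\,d\hat\nu_1 .
\]
By Lemma \ref{lem:fiber} at $\sigma y$, the right side is the same for all chains over $y$. Call it $\psi(y)$. We have shown that $\psi_{m_i}(y^i)\to\psi(y)$ whenever $y^i\to y$ and $m_i\to\infty$. Since $Y$ is compact, $\psi$ is continuous and the convergence is uniform. Telescoping gives \eqref{eq:sums}.

For an admissible word $bw$ of $Y$ we have $\pi_*\nu[bw]=\sum_ve^{\psi_m(bwv)}\pi_*\nu[wv]$, where the sum is over admissible extensions $bwv$ of length $m+1$. Letting $m\to\infty$ shows that $L_\psi^*\pi_*\nu=\pi_*\nu$.

Uniformly in $x$ and $y$,
\[
\log\nu[x_0\cdots x_{n-1}]=S_n\varphi(x)+o(n),\qquad\log\pi_*\nu[y_0\cdots y_{n-1}]=S_n\psi(y)+o(n).
\]
Hence both pressures vanish. Also, for an invariant measure $\mu$, the relative entropy $H_n(\mu\,|\,\nu)$ on cylinders of length $n$ satisfies $H_n(\mu\,|\,\nu)/n\to-h(\mu)-\int\varphi\,d\mu$, and likewise on $Y$. Since $0\le H_n(\pi_*\mu\,|\,\pi_*\nu)\le H_n(\mu\,|\,\nu)$, the statement about equilibrium states follows.
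\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\nu$ is invariant then $\sum_be^{\psi_m(by)}=1$ for large $m$, the sum being over $b$ with $by\in Y$. So $e^\psi$ is a $g$-function in that case. It remains to prove \eqref{eq:main}.

Suppose first that $k>N$, and put $h=k-N-1$. Let $y$ and $y'$ agree on $n+k$ coordinates, and take chains $(\nu_t)$ and $(\nu'_t)$ over them. Both are chains over $y_0\cdots y_{n+k-1}$, and \eqref{eq:sums} gives
\[
S_n\psi(y')-S_n\psi(y)=\log(\rho_0/\rho_n).
\]
Let $p$ and $p'$ be uniform on $[n,n+h]$ and $[0,h]$ respectively. By \eqref{eq:energy},
\[
\E(p)\le2e^KD_h\frac{u_h}{u_{n+h}},\qquad\E(p')\le2e^KD_h .
\]

Let $\rho$ be a median of $\rho_n,\dots,\rho_{n+h}$. We apply \eqref{eq:moment} twice with $E=X$. First exchange the two chains and condition $p$ on $\{a:\rho_a\le\rho\}$. Then use the shifted chains $(\nu_{n+t})$ and $(\nu'_{n+t})$, and condition $p'$ on $\{a:\rho_{n+a}\ge\rho\}$. We obtain
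\[
\rho_0\le4M^{2N}\E(p)\,\rho,\qquad\rho\le4M^{2N}\E(p')\,\rho_n .
\]
Multiplying these inequalities yields
\[
\var_{n+k}S_n\psi\le R_{n+h}-R_h+2\log D_h+O(1).
\]
Since $R_k-R_h\le(N+1)r_1$ and $D_h\le(N+2)D_k$, this proves \eqref{eq:main} for $k>N$.

For $k\le N$, discard the last $N+1$ terms of $S_n\psi$, at a bounded cost, and use the case $k=N+1$. This gives the bound $R_n+O(1)$, as required.
\end{proof}

\section{Sharpness}

We now prove Theorem \ref{thm:sharp}. All the examples use the full shift on the symbols
\[
0,\ 1,\ +,\ -,\ \hat+,\ \hat-,\ * .
\]
We call $\pm$ and $\hat\pm$ \emph{spins}; each has a sign. The map $\pi$ sends the two hidden spins $\hat\pm$ to one symbol $?$ and fixes the other symbols. The symbol $*$ absorbs the normalization, by a variant of a device from \cite{JOP}.

\begin{lemma}\label{lem:normalize}
Let $f\le0$ be continuous, vanish on $[*]$, and be independent of the coordinates after the first $*$. Define
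\[
g(az)=\tfrac1{12}e^{f(az)}\quad(a\ne*),\qquad g(*z)=1-\sum_{a\ne*}g(az).
\]
Then $g$ is a positive $g$-function, and for $n\ge1$ and $k\ge0$,
\[
\var_n\log g\le\var_nf,\qquad\var_{n+k}S_n\log g\le\var_{n+k}S_nf+\log2 .
\]
If $\mu$ is a $g$-measure and the word $w$ contains no $*$, then
\[
\mu[w*]=12^{-|w|}\exp\big(S_{|w|}f(w*\cdots)\big)\,\mu[*].
\]
\end{lemma}

\begin{proof}
We have $1/2\le g(*z)<1$. The first bound follows because $\log$ is $2$-Lipschitz on $[1/2,1]$ and $\exp$ is $1$-Lipschitz on $(-\infty,0]$. For the second, consider the terms of $S_n\log g$ at which a $*$ is read. All but the last are determined by the first $n$ coordinates, and the last varies by at most $\log2$. The formula for $\mu[w*]$ is the conformality of $\mu$.
\end{proof}

In each example we fix a $g$-measure $\mu$ and write $\bar\mu=\pi_*\mu$. If $\bar\mu$ is conformal for $\psi$, then for all words $\alpha,\beta,\gamma,\gamma'$ with $|\alpha|=n$ and $|\beta|=k$,
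\begin{equation}\label{eq:cross}
\frac{\bar\mu[\alpha\beta\gamma]\ \bar\mu[\beta\gamma']}{\bar\mu[\alpha\beta\gamma']\ \bar\mu[\beta\gamma]}\le\exp(\var_{n+k}S_n\psi).
\end{equation}
Indeed, $\bar\mu[\alpha\beta\gamma]/\bar\mu[\beta\gamma]$ is a fixed constant times an average of $e^{S_n\psi}$ over points of $[\alpha\beta]$.

\subsection{Runs of spins}

The first example is of the type introduced by Hofbauer \cite{Hofbauer}. Let $\ell(x)$ be the least $i$ such that $x_0\cdots x_i$ contains spins of both signs and no $*$. Set $\ell(x)=\infty$ if there is no such $i$, and $r_\infty=0$. For $J\ge0$ put
\[
f=-r_\ell-J\chi_{\{\ell=1\}} .
\]
Then $\var_nf\le r_n$ for $n\ge2$, so Lemma \ref{lem:normalize} gives a $g$ with the same bound on $\var_n\log g$.

Given $m,q\ge1$ and $h\ge0$, take
\[
\alpha=(0^{m-1}+)^q,\qquad\beta=(0^{m-1}?)^h0^{m-1},\qquad\gamma=+*,\qquad\gamma'=-* .
\]
By symmetry $\bar\mu[\beta\gamma]=\bar\mu[\beta\gamma']$. In a lift of $\alpha\beta\gamma$ or $\alpha\beta\gamma'$, split the spins into maximal runs of equal sign. The last run contributes the factor $1$ to the exponential in Lemma \ref{lem:normalize}. Every other run, of $j$ spins say, contributes
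\[
w_j=e^{-J\chi_{\{m=1\}}}\,u_{(j+1)m-1}/u_{m-1}.
\]
The word $\alpha\beta\gamma$ has a lift with just one run. In a lift of $\alpha\beta\gamma'$, the first run has between $q$ and $q+h$ spins and is not the last. So if $W=w_1+\dots+w_h<1$, then \eqref{eq:cross} gives
\begin{equation}\label{eq:runs}
\exp(\var_{n+k}S_n\psi)\ge\frac{1-W}{w_q+\dots+w_{q+h}},\qquad n=qm,\quad k=(h+1)m-1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Take $m=q=1$, and choose $J$ so that $e^{-J}\sum_ju_j\le1/3$. Then \eqref{eq:runs} gives $\var_{h+1}\psi\ge\log2$ for every $h$. So $\psi$ is not continuous.
\end{proof}

The same example disposes of the rates which are too large along a sequence of scales.

\begin{lemma}\label{lem:index}
Take $J=0$. If $\bar\mu$ is conformal for some $\psi\in\B(r)$, then there is $C_0$ such that
\begin{equation}\label{eq:index}
R_b-R_a\le\tfrac95\log(b/a)+C_0\qquad(1\le a\le b).
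\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi(i)=R_i-\frac95\log i$. Fix $b$, and let $a$ minimize $\Phi$ on $[1,b]$. It suffices to bound $\Phi(b)-\Phi(a)$ independently of $b$. Take $m=a+1$ and $h+1=\lfloor(b+1)/m\rfloor\le b/a$.

Minimality gives $w_j\le(j+1)^{-9/5}$ for $j\le h$. Hence $W\le\sum_{j\ge2}j^{-9/5}<9/10$. Minimality also gives $r_a\le\frac95\log\frac a{a-1}$ if $a\ge2$, so in all cases $mr_m\le\max(4,2r_1)$. Since $0\le b-k<m$ and $k+1\ge m$, we have $R_b-R_k\le mr_m$.

Now $w_j\le u_n/u_a$ for $j\ge q$. If $K'$ is the constant of $\psi$, then \eqref{eq:runs} gives
\[
R_{n+k}-R_k+K'\ge R_n-R_a-\log(10b/a).
\]
Let $q\to\infty$, so that $R_{n+k}-R_n\to0$. We obtain
\[
\Phi(b)-\Phi(a)\le R_b-R_a-\log(b/a)\le K'+\log10+\max(4,2r_1).\qedhere
\]
\end{proof}

\subsection{A hierarchical example}

It remains to prove Theorem \ref{thm:sharp}(2) for rates satisfying \eqref{eq:index}. These include the critical rate $r_n=1/n$. At that rate the cost of a change of sign exactly balances the number of places available for it, and we will exploit a third order correction to this balance.

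Our model belongs to the family of hierarchical Ising models going back to Dyson \cite{Dyson}; see \cite{HB} for recursions with a long bond added at each level. Such models let one site interact at many levels, which is not allowed in $\B(r)$. We avoid this by grouping certain bonds in pairs.

Fix an integer $B\ge10^{40}$, a number $J_*>0$, and numbers $J_l\ge0$ for $l\ge0$. Place a sign at each site of $\mathbb Z$. An \emph{$l$-bond} is an interval $[iB^l,(i+1)B^l]$, and it is \emph{broken} if the signs at its ends differ. Two $l$-bonds which meet at a multiple of $B^{l+1}$ form an \emph{$l$-group}. Every other $l$-bond is an $l$-group by itself. The interaction has two kinds of \emph{terms}:
\begin{itemize}
\item each $0$-bond costs $J_*$ if it is broken;
\item each $l$-group costs $J_l$ if it contains at least one broken $l$-bond.
\end{itemize}
The $l$-groups tile the line. The left end of an $l$-group is divisible by $B^l$ but not by $B^{l+1}$, so each site is the left end of at most two terms.

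Define $v_l(0)=(1,0)$ and $v_l(1)=(1,\sqrt{e^{J_l}-1})$, regarded as column vectors. For $i,i'\in\{0,1\}$ we have
\begin{equation}\label{eq:pair}
e^{-J_l\max(i,i')}=e^{-J_l(i+i')}\inn{v_l(i),v_l(i')}.
\end{equation}
A \emph{boundary vector} of depth $d$ is a vector of the form $v_0(i_0)\otimes\dots\otimes v_{d-1}(i_{d-1})$. A configuration on $[0,B^d]$ has a left boundary vector $v$, in which $i_l$ records whether $[0,B^l]$ is broken, and similarly a right boundary vector $v'$. Let $H$ be the total cost of its $0$-bonds and of its $l$-groups with $l<d$, where a group extending outside $[0,B^d]$ is replaced by its inside bond. Put
\[
T_d^i=\sum e^{-H}\,v\,(v')^{\mathsf T}.
\]
The sum is over configurations with sign $+$ at $0$ in which $[0,B^d]$ is unbroken if $i=0$ and broken if $i=1$. Thus $T_0^0=1$ and $T_0^1=e^{-J_*}$. Cutting an $(l+1)$-bond into $B$ pieces and using \eqref{eq:pair} at the junctions gives
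\begin{equation}\label{eq:recursion}
T_{l+1}^i=\sum_{i_1+\dots+i_B\equiv i\ (\mathrm{mod}\ 2)}e^{-J_l(i_1+\dots+i_B)}\ T_l^{i_1}\cdots T_l^{i_B}\otimes v_l(i_1)v_l(i_B)^{\mathsf T}.
\end{equation}
By induction these matrices are symmetric with nonnegative entries. Let $\lambda_l$ be the largest eigenvalue of $T_l^0$, let $\xi_l$ be a nonnegative unit eigenvector for it, and put
\[
\tau_l=\inn{\xi_l,T_l^1\xi_l}/\lambda_l .
\]
This is the relative weight of a change of sign across an $l$-bond. The following estimate is proved in the appendix.

\begin{lemma}\label{lem:rg}
There is $\delta=\delta(B)\in(0,1)$ with the following property. Suppose that $e^{-J_*}=\delta/e$ and that, for $0\le l<d$,
\[
0\le J_l\le\tfrac{19}{10}\log B,\qquad J_0+\dots+J_l\ge(l+1)\log B-1 .
\]
Then $\tau=\min_{l\le d}\tau_l$ satisfies $\tau\le\exp(-d\tau^2/4B^2)$. In particular $\tau\to0$ as $d\to\infty$, uniformly in the choice of the $J_l$.
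\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
By Lemma \ref{lem:index} we may assume \eqref{eq:index}, since otherwise the first example suffices. Choose $B\ge10^{40}$ with $C_0\le\frac1{10}\log B$, and choose $J_*$ as in Lemma \ref{lem:rg}.

\emph{Step 1: choice of scales.} We claim that for each $d$ there are arbitrarily large $m$ with
\begin{equation}\label{eq:good}
R_{mB^l}-R_m\ge l\log B-1\qquad(0\le l\le d).
\end{equation}
Otherwise there is $d$ such that, starting from any large $m$, the quantity $R_m-\log m$ drops by more than $1$ when $m$ is multiplied by a suitable factor at most $B^d$. Iterate this, and use \eqref{eq:index} for the last incomplete step. With $\kappa=1/(d\log B)$ we obtain
\[
R_b-R_a\le(1-\kappa)\log(b/a)+O(1)\qquad(1\le a\le b).
\]
Then $\sum_{1\le a\le k}u_a/u_k=O\big(\sum_{1\le a\le k}(k/a)^{1-\kappa}\big)=O(k)$. So $D_k$ is bounded, contrary to hypothesis.

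For $m$ as in \eqref{eq:good}, the numbers
\[
J_l=R_{mB^{l+1}}-R_{mB^l}
\]
satisfy the hypotheses of Lemma \ref{lem:rg}. Hence for each large $j$ we can choose $m_j$ and $d_j\ge1$ such that the corresponding model has $\tau_{d_j}<1/j$. We can also arrange that the $m_j$ increase strictly and that $m_j\ge12L_j$, where $L_j=B^{d_j}$. \emph{System $j$} consists of the sites $-L_j,\dots,2L_j$, together with the $0$-bonds and the $l$-groups with $l<d_j$ contained in that interval.

\emph{Step 2: the potential.} Number the sites of system $j$ by $i=1,\dots,3L_j+1$. A \emph{cell} for site $i$ is the word $0^{m_j-i-1}1^i$ followed by one spin. It has length $m_j$ and begins with at least $z_j=m_j-3L_j-2\ge m_j/2$ zeros.

Consider a term of system $j$ running from site $i$ to site $i'>i$. Concatenate cells for $i,\dots,i'$, and delete leading zeros so that between $1$ and $z_j$ of them remain. We call the result a \emph{pattern} for the term. Its \emph{weight} is $1/z_j$ times the cost of the term for the signs shown. Let $-f(x)$ be the total weight of the patterns with which $x$ begins.

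A pattern determines $i$ by its first run of ones, and it determines $j$ by the length of its second cell. So $x$ begins with patterns for at most two terms. Each system has finitely many patterns, and their weights are $O(1/m_j)$. Hence $f$ is continuous, and Lemma \ref{lem:normalize} applies. If $w$ is the concatenation of cells for all the sites of system $j$, then $-S_{|w|}f(w*\cdots)$ is the total cost of the configuration shown.

\emph{Step 3: $\log g$ belongs to $\B(r)$.} Weights are nonnegative. So it suffices to bound, for any $x$, the total weight of the occurrences of patterns in $x$ which start in $[0,n)$ and end at a coordinate at least $n+k$.

If the first spin of such an occurrence is at a coordinate at least $n$, then it is the first spin of $x$ in $[n,\infty)$. These occurrences belong to at most two terms, and their total weight is $O(1)$.

All the other occurrences contain both the last spin before coordinate $n$ and the next spin. The cell between these two spins determines the system $j$ and the numbering of the sites. Thus the occurrences belong to one $0$-bond and to at most one $l$-group for each $l$. Their total weight is at most $J_*+\sum_{l\in\Lambda}J_l$, where $\Lambda$ is the set of levels which occur.

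For $l\in\Lambda$ the group spans at most $2m_jB^l$ coordinates, so $m_jB^l>k/2$. The left ends of groups of levels $l<l'$ are at least $m_jB^l$ coordinates apart, and here both lie in $[0,n)$. So all but at most one $l\in\Lambda$ satisfy $m_jB^l<n$. By telescoping and \eqref{eq:index},
\[
\sum_{l\in\Lambda}J_l\le\max(R_{Bn}-R_{\lfloor k/2\rfloor},0)+O(1)\le R_{n+k}-R_k+O(1).
\]
The constants do not depend on $j$. Hence $f$ and $\log g$ belong to $\B(r)$.

\emph{Step 4: the factor.} Suppose that $\bar\mu$ is conformal for some $\psi\in\B(r)$. Fix $j$ and write $L=L_j$ and $d=d_j$. Let $\alpha$ consist of cells for the sites $-L,\dots,0$, with visible spins. Let $\beta$ consist of the images of cells for $1,\dots,L-1$, with hidden spins. Let $\gamma$ consist of cells for $L,\dots,2L$, with visible spins, followed by $*$. Choose the signs at $0$ and $L$ to be $+$. Let $\alpha'$ and $\gamma'$ be obtained from $\alpha$ and $\gamma$ by reversing all signs.

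Let $v$ be the boundary vector recording which of the bonds $[-B^l,0]$, $l<d$, are broken. Let $v'$ do the same for the bonds $[L,L+B^l]$. Every pair of boundary vectors of depth $d$ arises in this way. By Lemma \ref{lem:normalize} and \eqref{eq:pair},
\begin{equation}\label{eq:four}
\frac{\bar\mu[\alpha\beta\gamma]\ \bar\mu[\alpha'\beta\gamma']}{\bar\mu[\alpha\beta\gamma']\ \bar\mu[\alpha'\beta\gamma]}=\left(\frac{\inn{v,T_d^0v'}}{\inn{v,T_d^1v'}}\right)^2 ,
\end{equation}
since the factors depending on $\alpha$ alone or $\gamma$ alone are unchanged by reversing signs.

Here $n=|\alpha|$ and $k=|\beta|$ satisfy $n+k\le3k$. So $\var_{n+k}S_n\psi$ is bounded independently of $j$, by \eqref{eq:index}. Two applications of \eqref{eq:cross} give a constant $C_1$, independent of $j$, such that
\[
\inn{v,T_d^0v'}\le C_1\inn{v,T_d^1v'}
\]
for all boundary vectors $v$ and $v'$. By the definition of $T_d^0$, the vector $\xi_d=T_d^0\xi_d/\lambda_d$ is a nonnegative combination of boundary vectors. Hence $1\le C_1\tau_d<C_1/j$, which is false for large $j$.
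\end{proof}

\section{Final remarks}
\begin{enumerate}
\item The last example cannot be repaired by changing the potential within its cohomology class. In fact $\bar\mu$ is not even a weak Gibbs measure for any $\psi\in\B(r)$: we cannot have $\log\bar\mu[y_0\cdots y_{n-1}]=S_n\psi(y)-nP+o(n)$ uniformly. If we did, the sum of $\psi$ over the periodic orbit with period word $\alpha\beta\gamma*^k$ would equal $\log\bar\mu[\alpha\beta\gamma]+O(1)$, up to a term depending only on $j$. Cut this orbit at the end of $\alpha$ and in the middle of $*^k$. By \eqref{eq:index}, the sum over one arc changes by $O(1)$ when $\gamma$ changes, and the sum over the other changes by $O(1)$ when $\alpha$ changes. So \eqref{eq:four} would again be bounded.

\item Proposition \ref{prop:psi} uses less than membership in $\B(r)$. It holds for every continuous $\varphi$ which admits finitely supported probability vectors of uniformly bounded energy whose supports tend to infinity.

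\item In the critical class $\B_1$, the estimate \eqref{eq:main} allows a loss of $2\log\log k+O(1)$ as $k\to\infty$. Theorem \ref{thm:sharp} shows that the loss can be unbounded. We have not determined its exact size.
\end{enumerate}

\section{Appendix: The renormalization estimate}

We prove Lemma \ref{lem:rg}. Norms are Euclidean norms and the associated operator norms. Constants in $O(\cdot)$ depend only on $B$. Let $P_l$ be the orthogonal projection onto $\xi_l$, and consider the conditions
\begin{equation}\label{eq:induction}
\norm{T_l^0/\lambda_l-P_l}\le\tau_l,\qquad\norm{T_l^1/\lambda_l-\tau_lP_l}\le\tau_l/10 .
\end{equation}
They hold trivially for $l=0$.

\begin{lemma}\label{lem:step}
There is $\delta\in(0,1)$, depending only on $B$, with the following property. If \eqref{eq:induction} holds at level $l$, $\tau_l\le\delta$ and $0\le J_l\le\frac{19}{10}\log B$, then \eqref{eq:induction} holds at level $l+1$ and
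\[
\tau_{l+1}\le Be^{-J_l}\,\tau_l\,(1-\tau_l^2/4B^2).
\]
\end{lemma}

\begin{proof}
Write $\xi=\xi_l$, $P=P_l$ and $v=v_l$, and put
\[
\theta=\norm{v(1)}=e^{J_l/2},\quad s=e^{-J_l}\tau_l,\quad A_0=T_l^0/\lambda_l,\quad A_1=e^{-J_l}T_l^1/\lambda_l .
\]
Then $1\le\theta\le B/100$ and $s\le\tau_l\le B^2s$. Also
\[
A_0\xi=\xi,\quad\norm{A_0}=1,\quad\norm{A_0-P}=O(s),\quad\inn{\xi,A_1\xi}=s,\quad\norm{A_1-sP}\le s/10 .
\]
We take $\delta$ small enough for the error terms below to be absorbed as indicated.

By \eqref{eq:recursion}, the matrix $A'_i=T_{l+1}^i/\lambda_l^B$ is the sum of the products
\[
A_{i_1}\cdots A_{i_B}\otimes v(i_1)v(i_B)^{\mathsf T}
\]
whose \emph{order} $i_1+\dots+i_B$ has the parity of $i$. A product of order $t$ has norm $O(s^t)$. Put $\zeta=\xi\otimes v(0)$, and let $\bar P$ be the orthogonal projection onto $\zeta$. Note that $\inn{v(0),v(i)}=1$ for both values of $i$.

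\emph{The even part.} The product of order $0$ fixes $\zeta$. It is within $O(s^2)$ of $\bar P$, because $A_0^B-P=(A_0-P)^B$. Hence $\norm{A'_0-\bar P}=O(s^2)$. The largest eigenvalue $\lambda'$ of $A'_0$ is therefore $1+O(s^2)$, and all the others are $O(s^2)$.

Write $A_1\xi=s\xi+w$, where $w\perp\xi$ and $\norm{w}\le s/10$. A product of order $2$ contributes $s^2+\inn{w,A_0^tw}\ge s^2-O(s^3)$ to $\inn{\zeta,A'_0\zeta}$, for some $t\ge0$. So
\begin{equation}\label{eq:lambda}
\lambda'\ge\inn{\zeta,A'_0\zeta}\ge1+\tbinom B2s^2-O(s^3).
\end{equation}

Next apply a product of order $2$ to $\zeta$. If $i_1=0$, the component of the result orthogonal to $\zeta$ is $O(s^3)$. There are $B-1$ products with $i_1=1$, and each gives a vector of norm at most $(1.1s)^2\theta$. Thus
\[
\norm{(1-\bar P)A'_0\zeta}\le1.21\,B\theta s^2+O(s^3).
\]
Write $\xi_{l+1}=c\zeta+z$ with $0\le c\le1$ and $z\perp\zeta$. Applying $1-\bar P$ to the equation $A'_0\xi_{l+1}=\lambda'\xi_{l+1}$ gives
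\begin{equation}\label{eq:z}
\norm{z}\le2B\theta s^2 .
\end{equation}

\emph{The odd part.} A product of order $1$ with $i_1=i_B=0$ equals $s\bar P+O(s^2)$. Each of the other two has norm at most $1.1\theta s$. Hence
\begin{equation}\label{eq:odd}
\norm{A'_1-Bs\bar P}\le4.2\,\theta s+O(s^2)\le5\theta s .
\end{equation}
Each product of order $1$ contributes exactly $s$ to $\inn{\zeta,A'_1\zeta}$. Each product of order $3$ contributes a number between $0$ and $(1.1s)^3$. Together with \eqref{eq:z} and \eqref{eq:odd}, this gives $\inn{\xi_{l+1},A'_1\xi_{l+1}}=Bs+O(s^3)$ and, more precisely,
\[
\inn{\xi_{l+1},A'_1\xi_{l+1}}\le Bs+1.331\tbinom B3s^3+20B\theta^2s^3+O(s^5)\le Bs\,(1+0.224B^2s^2)+O(s^5).
\]

\emph{Conclusion.} Divide by $\lambda'$, and use \eqref{eq:lambda} with $\binom B2\ge0.49B^2$. We find
\[
\tau_{l+1}=Bs+O(s^3),\qquad\tau_{l+1}\le Bs\,(1-B^2s^2/4).
\]
Since $Bs\ge\tau_l/B$, this is the asserted inequality.

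The first condition of \eqref{eq:induction} holds at level $l+1$, because its left side is $O(s^2)$. For the second, \eqref{eq:z} gives $\norm{P_{l+1}-\bar P}=O(s^2)$. So by \eqref{eq:odd},
\[
\norm{A'_1/\lambda'-\tau_{l+1}P_{l+1}}\le5\theta s+O(s^3)\le Bs/20+O(s^3)\le\tau_{l+1}/10 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rg}]
We have $\tau_0=\delta/e$, and $\prod_{i<l}Be^{-J_i}\le e$ for $l\le d$. By induction, Lemma \ref{lem:step} applies at every level below $d$ and gives
\[
\tau_l\le\delta\exp\Big(-\frac1{4B^2}\sum_{i<l}\tau_i^2\Big)\le\delta\qquad(l\le d).
\]
Take $l=d$ and use $\tau\le\tau_i$ for all $i\le d$.
\end{proof}

\end{document}
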